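\documentclass[a4paper,abstract=true]{scrartcl}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\Top}{Top}
\DeclareMathOperator{\GL}{GL}
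\DeclareMathOperator{\evol}{evol}
\DeclareMathOperator{\dive}{div}

\begin{document}
\title{Weighted diffeomorphism groups without constant weights}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Walter proved that the weighted diffeomorphism group $\Diff_\cW(X)$ of a Banach space is a regular Lie group modelled on $\mathcal C^\infty_\cW(X,X)$, provided that the constant function $1$ is among the weights. For temperate weights on $\R^n$, $n\neq3$, we replace this hypothesis by a necessary and sufficient condition, which depends on $n$. For $n\le2$ the condition is stability under $f\mapsto1/\log(1+1/f)$. This yields new Lie groups, whose elements may have unbounded displacement and unbounded derivatives. For $n\ge4$ some finite sum of weights has to be bounded away from zero; the obstruction comes from the rational homotopy groups of diffeomorphism groups of discs. For arbitrary weights on an arbitrary Banach space, we determine when Walter's chart can be used.

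\medskip\noindent
2020 \emph{Mathematics Subject Classification}: Primary 58D05; Secondary 22E65, 35J60, 46E10, 57S05.
\end{abstract}

\section{Introduction}
The smooth vector fields on a compact manifold form the Lie algebra of a regular Lie group, the diffeomorphism group \cite{Mil84}. On a non-compact manifold this fails (see \cite{Mag11}), and the behaviour at infinity has to be restricted. Walter \cite{Wal12} did so by means of weights. We ask which weights can be used.

Let $X$ be a real Banach space and $\cW$ a nonempty set of functions $X\to\overline\R$. The space $\mathcal C^\infty_\cW(X,X)$ consists of the smooth maps $\gamma$ for which all seminorms
\[
\|\gamma\|_{f,l}:=\sup_{x\in X}|f(x)|\,\|D^{l}\gamma(x)\|\qquad(f\in\cW,\ l\ge0)
\]
are finite. The set $\Diff_\cW(X)$ consists of the diffeomorphisms $\phi$ such that $\phi-\id$ and $\phi^{-1}-\id$ lie in this space. We write $\iota(\phi):=\phi-\id$. The main theorem of \cite{Wal12} says: \emph{if $1\in\cW$, then $\Diff_\cW(X)$ is a regular Lie group modelled on $\mathcal C^\infty_\cW(X,X)$, with $\iota$ as a global chart.}

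For the chart $\iota$, the exact condition is easy to find (Theorem~\ref{thm:banach}).

\begin{thm*}
For any $X$ and $\cW$, the map $\iota$ is a global chart of a regular Lie group structure on $\Diff_\cW(X)$ if and only if the supremum norm is finite and continuous on $\mathcal C^\infty_\cW(X,X)$.
\end{thm*}

The problem is much harder if other charts are allowed. We call $\cW$ \emph{integrable} if $\Diff_\cW(X)$ is a group and carries a regular Lie group structure for which $\iota$ is smooth and its tangent map at $\id$ is an isomorphism onto $\mathcal C^\infty_\cW(X,X)$. We consider \emph{temperate} weights on $\R^n$, that is, positive functions with
\[
f(x)\le C(1+|x-y|)^Nf(y)
\]
for some $C,N$. Let $\cW^+$ be the set of temperate weights that are bounded above by a linear combination of elements of $\cW$, and put
\[
f^\sharp:=\frac1{\log(1+1/f)} .
\]
Our main result is the following (Theorem~\ref{thm:main}).

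\begin{thm*}
Let $\cW$ be a nonempty set of temperate weights on $\R^n$.
\begin{enumerate}
\item For $n\le2$, the set $\cW$ is integrable if and only if
\begin{equation}\tag{L}\label{L}
f^\sharp\in\cW^+\quad\text{for all }f\in\cW .
\end{equation}
In this case, the Lie group can be chosen diffeomorphic to $\mathcal C^\infty_\cW(\R^n,\R^n)$.
\item For $n\ge4$, the set $\cW$ is integrable if and only if $1\in\cW^+$.
\end{enumerate}
\end{thm*}

Condition \eqref{L} is strictly weaker than $1\in\cW^+$. For instance, consider the diffeomorphisms which, together with their inverses, differ from the identity by maps whose derivatives of all orders grow more slowly than every iterated logarithm. They form a regular Lie group on the line and on the plane, but not on $\R^n$ for $n\ge4$ (Example~\ref{exa:log}).

The classification is not complete for $n=3$. There we prove that \eqref{L} is necessary, and we settle the cases where $\cW$ is finite or the group is required to carry the topology induced by $\iota$. We do not know whether \eqref{L} is sufficient. For non-temperate weights and infinite-dimensional $X$, we only treat the chart $\iota$.

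Since \cite{Wal12}, further regular Lie groups of diffeomorphisms of $\R^n$ have been constructed by Michor and Mumford \cite{MM13} and by Kriegl, Michor and Rainer \cite{KMR15}. Flows of measurable vector fields were studied in \cite{Glo16} and \cite{NR17}. These groups of diffeomorphisms of $\R^n$ are modelled on spaces of bounded vector fields with bounded derivatives, and $\iota$ is the chart. Walter's extension to Riemannian manifolds \cite{Wal16} also assumes $1\in\cW$.

Our chart for the plane describes a diffeomorphism first by a foliation and then by a parametrization of its leaves, an idea of Smale \cite{Sma59}. Elliptic equations were used to contract diffeomorphism groups of surfaces in \cite{EE69}, and our gradient bound rests on the similarity principle of Bers and Vekua \cite{Vek62}. The obstruction for $n\ge4$ compares the volume of a cube with the area of its boundary, in the spirit of Block and Weinberger \cite{BW92} and of Attie, Block and Weinberger \cite{ABW92}. Its topological input is smoothing theory, together with theorems of Watanabe and of Lin and Xie (Appendix~\ref{app}).

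\section{Preliminaries and notation}
We abbreviate $E:=\mathcal C^\infty_\cW(X,X)$ and $G:=\Diff_\cW(X)$. Smooth maps, Lie groups and regularity are understood as in \cite[Appendices A, B]{Wal12}, and $\evol$ denotes the endpoint of the right evolution. A map between open subsets of Fr\'echet spaces is smooth if and only if it takes smooth curves to smooth curves (see \cite[Theorems 3.18 and 4.11]{KM97}).

From Section~\ref{sec:temp} on, $X=\R^n$ and the weights are temperate. Then $E$ contains the compactly supported vector fields, it is complete \cite[Section 3.2]{Wal12}, and $\cW^+$ defines the same space as $\cW$.

\begin{rem}
On $]0,\infty[$, the function $t^\sharp$ is increasing and $t^\sharp/t$ is decreasing. So $t^\sharp$ is subadditive and $(ct)^\sharp\le ct^\sharp$ for $c\ge1$. Hence $f^\sharp$ is temperate if $f$ is, and \eqref{L} implies $f^\sharp\in\cW^+$ for all $f\in\cW^+$. Since $t^\sharp\le t+1$, condition \eqref{L} holds whenever $1\in\cW^+$.
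\end{rem}

\begin{rem}\label{rem:flow}
Suppose that $G$ is a Lie group, that $\iota$ is smooth, and that $T_{\id}\iota$ identifies the Lie algebra with $E$. Let $\phi_t$ be a smooth curve in $G$. Differentiating $\iota(\phi_{t+\tau}\circ\phi_t^{-1})$ at $\tau=0$ shows that its right logarithmic derivative is $(\partial_t\phi_t)\circ\phi_t^{-1}$. So right evolutions are flows of time-dependent vector fields.
\end{rem}

\section{Necessary conditions on the weights}
\subsection{On the canonical chart}
\begin{thm}\label{thm:banach}
For a Banach space $X$ and any nonempty $\cW\subseteq\overline\R^X$, the following are equivalent.
\begin{enumerate}
\item $\iota(G)$ is a zero neighborhood in $E$.
\item $\|\cdot\|_{1,0}$ is finite and continuous on $E$.
\item $\iota(G)$ is open in $E$, and $G$ is a regular Lie group with the global chart $\iota$.
\end{enumerate}
\end{thm}
\begin{proof}
We may assume $X\neq0$. The implication (c)$\Rightarrow$(a) is trivial.

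(a)$\Rightarrow$(b): There is a seminorm $q=C\max_{f\in\mathcal V,\,i\le l}\|\cdot\|_{f,i}$, with $\mathcal V\subseteq\cW$ finite, such that $\id+\gamma$ is a diffeomorphism whenever $q(\gamma)\le1$. Suppose that $q(\gamma)\le1$ and $\|D\gamma(x)v\|\ge1$ for a unit vector $v$. The Hahn--Banach theorem gives an operator $B$ with $\|B\|\le1$ and $BD\gamma(x)v=-v$. Then $q(B\gamma)\le1$, but the derivative of $\id+B\gamma$ at $x$ annihilates $v$. This contradiction shows that $\|\cdot\|_{1,1}\le q$.

Now choose a unit vector $v$ and a functional $\ell$ with $\ell(v)=\|\ell\|=1$. For $x\in X$ put $\tilde\gamma(y):=\sin(\ell(y-x))\gamma(y)$. Then $\|\gamma(x)\|=\|D\tilde\gamma(x)v\|\le q(\tilde\gamma)\le2^lq(\gamma)$.

(b)$\Rightarrow$(c): For unit vectors $v_1,\dots,v_l$, the map $\tilde\gamma:=D^l\gamma(\cdot)(v_1,\dots,v_l)$ satisfies $\|\tilde\gamma\|_{f,i}\le\|\gamma\|_{f,i+l}$. Hence every $\|\cdot\|_{1,l}$ is continuous on $E$. So adjoining $1$ to $\cW$ changes neither $E$ nor $G$, and Walter's theorem applies.
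\end{proof}

\subsection{Temperate weights}\label{sec:temp}
Fix a smooth, radial, radially decreasing function $\chi$ with compact support that equals $1$ near $0$.

\begin{prop}\label{prop:L}
If $\cW$ is integrable, then \eqref{L} holds.
\end{prop}
\begin{proof}
Let $f\in\cW$. The exponential function of $G$ is continuous. So there are $g\in\cW^+$ and $l$ such that $\max_{i\le l}\|\xi\|_{g,i}\le1$ implies $\|\exp\xi-\id\|_{f,1}\le1$. As $g$ is temperate, there is $c>0$ such that this applies, for every $x$, to
\[
\xi(y):=\frac c{g(x)}\,\chi(y-x)\,(y-x).
\]
By Remark~\ref{rem:flow}, the derivative of $\exp\xi$ at $x$ is multiplication by $e^{c/g(x)}$. Thus $e^{c/g}-1\le1/f$, which means $f^\sharp\le g/c$.
\end{proof}

\begin{prop}\label{prop:induced}
If the inversion on $G$ is continuous at $\id$ for the topology induced by $\iota$, then $1\in\cW^+$.
\end{prop}
\begin{proof}
Fix $f\in\cW$. There are $g\in\cW^+$ and $l$ such that $\|\phi^{-1}-\id\|_{f,1}\le1$ for all $\phi\in G$ with $\max_{i\le l}\|\phi-\id\|_{g,i}\le1$. The maps
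\[
\phi_t(y):=y-t\chi(y-x)(y_1-x_1)e_1\qquad(0\le t<1)
\]
are compactly supported diffeomorphisms. If $\inf g=0$, we can choose $x$ such that the bound applies to all of them. But $\|D\phi_t^{-1}(x)\|=1/(1-t)$ is unbounded.
\end{proof}

\section{Slow and small functions}
In this section and the next, we assume \eqref{L}. We develop a calculus that allows us to work with unbounded coefficients.

\subsection{Definition and basic estimates}
\begin{defi}
A function $\eta$ on $\R^n$ is \emph{small} if $|\eta|=O(1/f)$ for every $f\in\cW^+$, and \emph{slow} if $|\eta|=O(1+1/f)$ for every $f\in\cW^+$. If $\eta$ depends on further parameters, these words refer to the supremum of $|\eta|$ over the parameters.
\end{defi}

Small functions and constants are slow, and both classes are closed under sums.

\begin{lem}\label{lem:slow}
Let $\lambda\ge0$ and $\mu\ge1$ be slow and let $\eta\ge0$ be small.
\begin{enumerate}
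\item $e^\lambda$ and $\lambda\mu$ are slow, and $\lambda\eta$ is small.
\item There is a slow function $\hat\lambda$ with $\lambda(y)\le\hat\lambda(x)+|x-y|^{1/2}$ for all $x,y$.
\item The function $M_\mu\eta(x):=\sup_y\eta(y)\exp(-|x-y|^{1/2}/\mu(x))$ is small, and $M_\mu\lambda$ is slow. In particular, taking the supremum over the ball $|y-x|\le\mu(x)$ preserves both classes.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $f\in\cW^+$ and put $a:=1/f^\sharp$, so that $1/f=e^a-1$. By \eqref{L}, slow functions are $O(1+a)$ and small functions are $O(a)$.

(a) Using $f^{\sharp\sharp}$, we get $\lambda\le C(1+\log(1+a))$. Hence $e^\lambda\le e^C(1+a)^C=O(e^a)$. Further, $\lambda\mu\le e^{\lambda+\mu}$, and $\lambda\eta=O((1+a)a)=O(e^a-1)$.

(b) As $f$ is temperate, $a(y)\le a(x)+C\log(2+|x-y|)$. So $\hat\lambda(x):=\sup_y(\lambda(y)-|x-y|^{1/2})$ is $O(1+a)$.

(c) We have $a(y)\le C(1+|x-y|)^Na(x)$, and $(1+r)^Ne^{-\sqrt r/\mu}\le C\mu^{2N}$ for $r\ge0$. Since $\mu^{2N}$ is slow, $M_\mu\eta=O((1+a)a)$ and $M_\mu\lambda=O((1+a)^2)$.
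\end{proof}

We often combine (b) with the fact that $\rho\le A+B\sqrt\rho$ implies $\rho\le2A+B^2$.

\subsection{Composition, inversion and flows}
A \emph{family} is a smooth map on $P\times\R^n$, where $P$ is a compact box in some $\R^d$, possibly a point. We write $s$ for the parameter in $P$. The symbols $D$, $\nabla$, $\Delta$, composition and inversion refer to the variable in $\R^n$. Let $\cA$, respectively $\cS$, be the set of real-valued families all of whose partial derivatives in $(s,x)$, including those of order zero, are small, respectively slow. By Taylor's formula, the smooth maps $P\to E$ are exactly the elements of $\cA^n$.

Lemma~\ref{lem:slow} and the chain rule give the following rules.
\begin{itemize}
\item $\cS$ is an algebra, and $\cA$ is an ideal in it. If $u\in\cA$, then $e^u-1\in\cA$.
\item If $0<u\in\cS$ and $1/u$ is slow, then all real powers of $u$ lie in $\cS$. If also $u-1\in\cA$, then $\log u\in\cA$.
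\item If $\psi-\id\in\cS^n$, then $u\mapsto u\circ\psi$ preserves $\cA$ and $\cS$.
\end{itemize}

\begin{defi}
A family $\phi=\id+\gamma$ is \emph{admissible} if $\gamma\in\cA^n$, $\det D\phi>0$, and $1/\det D\phi$ is slow.
\end{defi}

\begin{lem}\label{lem:group}
Admissible families consist of diffeomorphisms and are closed under composition and inversion. Those over a point are the elements of $G$. In particular, $G$ is a group.
\end{lem}
\begin{proof}
Let $\phi=\id+\gamma$ be admissible, and let $\lambda\ge|\gamma|$ be slow. By Lemma~\ref{lem:slow}(b), $\gamma=O(1+|x|^{1/2})$. So each $\phi_s$ is a proper local diffeomorphism of $\R^n$, hence a diffeomorphism. Closure under composition follows from the rules above.

For $y=\phi^{-1}(x)$ we have $|y-x|=|\gamma(y)|\le\hat\lambda(x)+|y-x|^{1/2}$, so $\phi^{-1}-\id$ is slow. Its derivatives are polynomials in $1/\det D\phi$ and the derivatives of $\gamma$, evaluated at $y$. Thus $\phi^{-1}-\id\in\cS^n$, and then $\phi^{-1}-\id=-\gamma\circ\phi^{-1}\in\cA^n$. Also $1/\det D\phi^{-1}=(\det D\phi)\circ\phi^{-1}$ is slow.

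Conversely, if $\phi\in G$, then $1/\det D\phi=(\det D\phi^{-1})\circ\phi$ is slow. It is positive because $\phi$ is properly homotopic to $\id$.
\end{proof}

\begin{lem}\label{lem:flow}
\begin{enumerate}
\item The vector fields of a family $\xi\in\cS^n$ are complete. If $\Psi_t$ is the flow and $\mu$ is slow, then $\Psi_t(x)-x$ and $D\Psi_t(x)$ are slow, uniformly in $|t|\le\mu(x)$.
\item Let $\xi\in\cA^n$ be a family over $P\times[0,1]$, the last parameter being time. Then its flow is an admissible family over $P\times[0,1]$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda\ge|\xi|$ be slow. The largest distance $\rho$ from $x$ that a trajectory reaches within time $T$ satisfies $\rho\le T(\hat\lambda(x)+\sqrt\rho)$. So trajectories exist for all times, and $\rho$ is slow if $T$ is. By Lemma~\ref{lem:slow}(c), each derivative of $\xi$ along the trajectory is then bounded by a slow function of $x$.

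Each derivative of $\Psi_t$ in $(s,x)$ solves a linear equation with coefficient $D\xi\circ\Psi_t$. The inhomogeneous term is a polynomial in derivatives of $\xi$ along the trajectory and lower derivatives of $\Psi_t$. By Gronwall's inequality, Lemma~\ref{lem:slow}(a) and induction, all these derivatives are slow. This proves (a). In (b) it gives $\Psi-\id\in\cS^n$, the time derivatives being determined by the differential equation. Hence
\[
\Psi_t-\id=\int_0^t\xi_\tau\circ\Psi_\tau\,d\tau\in\cA^n,\qquad
\log\det D\Psi_t=\int_0^t(\dive\xi_\tau)\circ\Psi_\tau\,d\tau\in\cA.\qedhere
\]
\end{proof}

\section{Lie groups of weighted diffeomorphisms in dimension one and two}
For an admissible family $\phi=\id+\gamma$, we define
\begin{align*}
\Phi(\phi)&:=\gamma+\log\phi'&&(n=1),\\
\Phi(\phi)&:=\Bigl(\gamma_1-\frac{\Delta h}{|\nabla h|},\ \gamma_2+\log\det D\phi\Bigr)&&(n=2,\ \phi=(h,k)).
\end{align*}
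We have $\det D\phi-1\in\cA$ and $|\nabla h|\ge\det D\phi/|\nabla k|$, so $\Phi(\phi)\in\cA^n$. We shall invert $\Phi$, one component at a time, and use it as a global chart.

\subsection{The first component}
Let $n=2$. Given $u\in\cA$, we have to solve
\begin{equation}\label{eq:pde}
\Delta\gamma=(\gamma-u)\,|\nabla h|,\qquad h:=x_1+\gamma,
\end{equation}
for a scalar family $\gamma$ such that $\nabla h$ has no zeros. We start with two linear estimates. In them, all functions may depend on parameters.

\begin{lem}\label{lem:linear}
Let $v$ be twice continuously differentiable.
\begin{enumerate}
\item Suppose that $v$ has polynomial growth and $\Delta v+\beta\cdot\nabla v-cv=\eta$, where $c>0$ and where $\beta$ and $1/c$ are slow. If $\eta$ is small, so is $v$. If $\eta=0$, then $v=0$.
\item Suppose that $|\Delta v|\le\lambda|\nabla v|+\eta$ with $\lambda$ slow. If $v$ and $\eta$ are small, or slow, then so is $\nabla v$.
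\end{enumerate}
\end{lem}
\begin{proof}
(a) Let $\lambda\ge(1+|\beta|)/c$ be slow and put $\mu:=4(1+\hat\lambda)$. Fix $x$, and set $\rho(y):=(1+|y-x|^2)^{1/4}$ and $w:=e^{\rho/\mu(x)}$. Both $|\nabla w|$ and $\Delta w$ are at most $2w/(\mu(x)\rho)$, and $\lambda\le(1+\hat\lambda(x))\rho$. Hence $\Delta w+\beta\cdot\nabla w\le cw/2$.

The function $|v|/w$ attains its maximum $A$ at some point $y$. Changing signs if necessary, we may assume that $v-Aw$ has the maximum $0$ at $y$. Then $\eta(y)\le-Ac(y)w(y)/2$. Therefore $|v(x)|\le eA\le2e\,M_\mu(\lambda|\eta|)(x)$, and Lemma~\ref{lem:slow} applies.

(b) On a disc $B$ of radius $r\le1$ about $x$, with $d$ the distance to $\partial B$, we have
\[
\sup_Bd|\nabla v|\le C\bigl(\sup_B|v|+\sup_Bd^2|\Delta v|\bigr)
\]
with an absolute constant $C\ge1$ \cite[Theorem 3.9]{GT01}. Choose $1/r:=2C(1+\sup_{|y-x|\le1}\lambda(y))$, which is slow. Then the gradient term on the right can be absorbed, and $|\nabla v(x)|\le2C(r^{-1}\sup_B|v|+\sup_B\eta)$.
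\end{proof}

\begin{lem}\label{lem:apriori}
Consider a set of pairs of families $(\gamma,u)$ that solve \eqref{eq:pde}. Assume that each $\gamma$ is bounded together with all its derivatives, and that $\nabla h$ has no zeros. If all derivatives of $u$ are small, uniformly over the set, then so are those of $\gamma$, and $1/|\nabla h|$ is uniformly slow.
\end{lem}
\begin{proof}
All estimates below are uniform over the set and over $s\in P$.

\emph{Step 1: $\gamma$ and $\nabla\gamma$ are slow.} Let $\lambda\ge|u|$ be slow and fix $x$. The function
\[
w(y):=\hat\lambda(x)+3+\tfrac18(1+|y-x|^2)^{1/2}
\]
satisfies $w\ge|u|+1$, $|\nabla w|\le\frac18$ and $\Delta w\le\frac14$. If $\gamma-w$ were positive somewhere, it would have a positive maximum. At that point $\Delta\gamma\le\frac14$, $|\nabla h|\ge\frac78$ and $\gamma-u\ge1$, contradicting \eqref{eq:pde}. The same argument applies to $-\gamma$. So $|\gamma(x)|\le\hat\lambda(x)+4$. As $|\Delta\gamma|\le|\gamma-u|(1+|\nabla\gamma|)$, Lemma~\ref{lem:linear}(b) shows that $\nabla\gamma$ is slow.

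\emph{Step 2: $1/|\nabla h|$ is slow.} Now let $\lambda\ge|\gamma|$ be slow, fix $x$, and put $R:=16+8\hat\lambda(x)$. Then
\[
h(x+Re_1)-h(x)\ge R-2\hat\lambda(x)-\sqrt R\ge R/2,
\]
so there is $y$ with $|y-x|\le R$ and $|\nabla h(y)|\ge\frac12$.

Identify $\R^2$ with $\mathbb C$. As $\partial_zh$ has no zeros, it has a smooth logarithm $\omega$, and \eqref{eq:pde} gives $|\partial_{\bar z}\omega|=|\gamma-u|/2$. Let $B$ be the disc of radius $2R$ about $x$, and let $\tau$ be the Cauchy transform of the restriction of $\partial_{\bar z}\omega$ to $B$. Then $|\tau|\le2R\sup_B|\gamma-u|$, and $\omega-\tau$ is holomorphic on $B$. So $v:=\log|\nabla h|-\operatorname{Re}\tau$ is harmonic on $B$. By Step 1, there is a slow function $\mu$ with $|\tau|\le\mu(x)$ and $v\le\mu(x)$ on $B$, and $v(y)\ge-\mu(x)$. Harnack's inequality for $\mu(x)-v$ gives $v(x)\ge-5\mu(x)$. Hence $1/|\nabla h|\le e^{6\mu}$, which is slow.

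\emph{Step 3: all derivatives are small.} Write \eqref{eq:pde} as $\Delta\gamma-|\nabla h|\gamma=-u|\nabla h|$. Lemma~\ref{lem:linear} shows that $\gamma$ and $\nabla\gamma$ are small. For a nonzero multi-index $\alpha$ in $(s,x)$, the function $v:=\partial^\alpha\gamma$ satisfies
\begin{equation}\label{eq:lin}
\Delta v-(\gamma-u)\frac{\nabla h}{|\nabla h|}\cdot\nabla v-|\nabla h|\,v=R_\alpha .
\end{equation}
Each term of $R_\alpha$ is the product of $\partial^\alpha u$ or some $\partial^\nu(\gamma-u)$, $|\nu|<|\alpha|$, with a polynomial in $1/|\nabla h|$ and the $\nabla\partial^{\nu'}h$, $|\nu'|<|\alpha|$. If $\partial^\nu\gamma$ and $\nabla\partial^\nu\gamma$ are small for $|\nu|<|\alpha|$, then $R_\alpha$ is small. By Lemma~\ref{lem:linear}, so are $v$ and $\nabla v$. This completes an induction on $|\alpha|$.
\end{proof}

\begin{prop}\label{prop:first}
For each $u\in\cA$, equation \eqref{eq:pde} has exactly one solution $\gamma\in\cA$ for which $1/|\nabla h|$ is slow.
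\end{prop}
\begin{proof}
\emph{Uniqueness.} Let $\gamma$ and $\tilde\gamma$ be slow $C^2$-solutions, with $1/|\nabla h|$ slow, and put $v:=\gamma-\tilde\gamma$. Then
\[
\Delta v-|\nabla h|v=(\tilde\gamma-u)(|\nabla h|-|\nabla\tilde h|).
\]
The right-hand side has the form $\beta\cdot\nabla v$ with $|\beta|\le|\tilde\gamma-u|$. So $v=0$ by Lemma~\ref{lem:linear}(a).

\emph{Bounded data.} Let $B^l$ be the Banach space of functions on $\R^2$ whose derivatives up to order $l$ are bounded and $\frac12$-H\"older continuous. The map $N(\gamma):=\gamma-\Delta\gamma/|\nabla h|$ is smooth from the open set $\{\gamma\in B^{l+2}:\inf|\nabla h|>0\}$ to $B^l$. Its derivative is $-1/|\nabla h|$ times the operator in \eqref{eq:lin}, where $u=N(\gamma)$. That operator has coefficients in $B^l$, and its coefficient of order zero is bounded above by a negative constant. So it is an isomorphism $B^{l+2}\to B^l$ \cite[Section 4.3]{Kry96}. As $N$ is injective, it is a diffeomorphism onto an open set.

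Let $u$ be bounded together with all derivatives. The set of $t\in[0,1]$ for which $tu$ lies in the image of $N$ is open and contains $0$. By interior Schauder estimates, each of the corresponding solutions has bounded derivatives of all orders. Lemma~\ref{lem:apriori}, applied with the weight set $\{1\}$, bounds these derivatives and $1/|\nabla h|$ uniformly in $t$. By the Arzel\`a--Ascoli theorem the set is closed, so it contains $1$. If $u$ is a family with bounded derivatives, then $s\mapsto N^{-1}(u_s)$ is smooth into every $B^{l+2}$. So it is a family with bounded derivatives as well.

\emph{General data.} The truncations $\chi(x/i)u$, $i\ge1$, lie in $\cA$ uniformly. Lemma~\ref{lem:apriori} applies to their solutions. A subsequence converges locally uniformly with all derivatives, and the limit is the desired solution.
\end{proof}

\subsection{The second component}
Let $h=x_1+\gamma_1$, where $\gamma_1\in\cA$ and $1/|\nabla h|$ is slow. The vector fields
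\[
V:=(\partial_1h)\partial_2-(\partial_2h)\partial_1,\qquad W:=\nabla h/|\nabla h|^2
\]
have coefficients in $\cS$. They satisfy $Vh=0$, $Wh=1$ and $Vk=\det D(h,k)$. Let $c_x$ be the trajectory of $V$ with $c_x(0)=x$, and define
\[
JF(x):=\int_{-\infty}^0F(c_x(t))\,dt .
\]

\begin{lem}\label{lem:transport}
\begin{enumerate}
\item Each level set of $h$ is a single trajectory of $V$, along which $x_2\to\pm\infty$ as $t\to\pm\infty$.
\item If $F\in e^{x_2}\cA$, then $JF\in e^{x_2}\cA$ and $VJF=F$.
\end{enumerate}
\end{lem}
\begin{proof}
Fix $s$ and a level set $\Gamma=h^{-1}(a)$, and let $\Psi_t$ be the flow of $W$. Then $\pi(y):=\Psi_{a-h(y)}(y)$ is a smooth retraction of $\R^2$ onto $\Gamma$. Lemma~\ref{lem:flow}(a) gives:
\begin{itemize}
\item[$(*)$] If $\mu$ is slow, then on the set where $|h(y)-a|\le\mu(y)$, both $\pi(y)-y$ and $D\pi(y)$ are bounded by a slow function of $y$ that is independent of $s$ and $a$.
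\end{itemize}

(a) The closed curve-shaped set $\Gamma$ is a one-dimensional submanifold, and it is connected because it is a retract of $\R^2$. Statement $(*)$ applies on the line $y_1=a$, so $x_2$ is unbounded above and below on $\Gamma$. Hence $\Gamma$ is a single non-periodic trajectory. On $\Gamma$ we have $|x_1-a|=|\gamma_1(x)|=O(1+|x|^{1/2})$. So $x_2$ tends to $+\infty$ at one end and to $-\infty$ at the other.

To see which end is which, take a horizontal line transversal to $\Gamma$. Along it, $h-a$ passes from $-\infty$ to $+\infty$. So the signs of $\partial_1h=Vx_2$ at the finitely many intersection points add up to $1$. Thus the trajectory runs upward.

(b) Write $F=\eta e^{x_2}$ and let $\lambda\ge|\gamma_1|$ be slow. For $x\in\Gamma$, let $\ell_x$ be the path that runs horizontally from $x$ to $(a,x_2)$ and then vertically downward. On the horizontal part, $|h(y)-a|\le|\gamma_1(y)|+|\gamma_1(x)|$ and $|\gamma_1(x)|\le\hat\lambda(y)+|\gamma_1(x)|^{1/2}$. So $(*)$ applies on all of $\ell_x$, with $\mu$ independent of $x$.

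The path $\pi\circ\ell_x$ starts at $x$, and its second coordinate tends to $-\infty$. By (a), it covers the backward trajectory of $x$. Therefore
\[
J|F|(x)\le\int_{\ell_x}|F(\pi(y))|\,\frac{\|D\pi(y)\|}{|V(\pi(y))|}\,|dy|\le\int_{\ell_x}\eta_1(y)e^{y_2}\,|dy|
\]
for a small function $\eta_1$, by $(*)$ and Lemma~\ref{lem:slow}. On $\ell_x$ we have $|y-x|\le\lambda(x)+x_2-y_2$. So the last integral is at most $e^{x_2}M_1\eta_1(x)\,e^{\sqrt{\lambda(x)}}(\lambda(x)+C)$. Thus $e^{-x_2}JF$ is small. This estimate is uniform when $\eta$ is uniformly small.

To estimate derivatives, assume first that $F$ has compact support. The map $(s,a,t)\mapsto(s,c_{\pi(0)}(t))$ is smooth and bijective with Jacobian $1$. In the coordinates $(s,a,t)$ we have $V=\partial_t$. So $JF$ is smooth, vanishes for sufficiently negative $t$, and satisfies $VJF=F$.

Let $Y$ be one of the fields $W$ and $\partial_{s_i}-(\partial_{s_i}h)W$. Then $Yh$ and the $Ys_i$ are constant, so $[V,Y]$ annihilates $h$ and the $s_i$. Hence $[V,Y]=\nu_YV$ with $\nu_Y\in\cS$. It follows that $V(YJF)=YF+\nu_YF$, that is,
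\[
YJF=J(YF+\nu_YF).
\]
Every coordinate field is an $\cS$-linear combination of $V$ and the fields $Y$. So each partial derivative of $JF$ is an $\cS$-linear combination of terms $F_1$ and $JF_1$, where $F_1$ arises from $F$ by a differential operator with coefficients in $\cS$. The estimate above applies to these terms.

For general $F$, the resulting bounds are uniform for the truncations $\chi(x/i)F$. By dominated convergence and the Arzel\`a--Ascoli theorem, they pass to the limit.
\end{proof}

\begin{prop}\label{prop:chart}
Let $n\le2$. For each $u\in\cA^n$ there is exactly one admissible family $\phi$ with $\Phi(\phi)=u$.
\end{prop}
\begin{proof}
Let $n=2$. Proposition~\ref{prop:first} determines $h$ from $u_1$. The remaining equation for $k=x_2+\gamma_2$ is
\[
V(e^k)=e^{u_2+x_2}.
\]
Note that $Ve^{x_2}=(1+\partial_1\gamma_1)e^{x_2}$. By Lemma~\ref{lem:transport}, the family
\[
\psi:=e^{x_2}+J\bigl((e^{u_2}-1-\partial_1\gamma_1)e^{x_2}\bigr)
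\]
satisfies $V\psi=e^{u_2+x_2}$ and $e^{-x_2}\psi-1\in\cA$. It tends to $0$ along backward trajectories, so $\psi=J(e^{u_2+x_2})$. Restricting this integral to $-1\le t\le0$ and using Lemma~\ref{lem:flow}(a), we get $e^{-x_2}\psi\ge e^{-\lambda}$ for a slow $\lambda$. Hence $k:=\log\psi$ satisfies $\gamma_2\in\cA$. Since $\det D\phi=e^{u_2-\gamma_2}$, the family $\phi=(h,k)$ is admissible. For any admissible solution, $e^k$ tends to $0$ along backward trajectories, so it equals $\psi$.

For $n=1$, the equation reads $(e^\phi)'=e^{u+x}$. It forces
\[
e^{\gamma(x)}=1+\int_{-\infty}^0(e^{u(x+t)}-1)e^t\,dt .
\]
The integral lies in $\cA$ by Lemma~\ref{lem:slow}(c), and we conclude as before.
\end{proof}

\subsection{The Lie group structure and its regularity}
\begin{thm}\label{thm:low}
Let $n\le2$ and assume \eqref{L}. Then $\Phi:G\to E$ is a global chart for a regular Lie group structure on $G$. The map $\iota$ is smooth, and $T_{\id}\iota$ is an isomorphism.
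\end{thm}
\begin{proof}
By Lemma~\ref{lem:group} and Proposition~\ref{prop:chart}, $\Phi$ is a bijection. We use it as a chart. The smooth maps $P\to G$ are then exactly the admissible families.

Suppose first that $\cW$ is countable. Then $E$ and $C^\infty([0,1],E)$ are Fr\'echet spaces. By Lemmas~\ref{lem:group} and~\ref{lem:flow}(b), the following maps take smooth curves to smooth curves: the multiplication, the inversion, $\iota$, and the map $C^\infty([0,1],E)\to G$ that sends a time-dependent vector field to its flow at time $1$. So they are smooth.

In general, each $f\in\cW$ generates a countable set $\{f,f^\sharp,f^{\sharp\sharp},\dots\}\subseteq\cW^+$ that satisfies \eqref{L}. Let $E_f$ be the corresponding space. Then $E$ embeds as a closed subspace of $\prod_fE_f$. In the chart $\Phi$, which is given by the same formula for all weight sets, our four maps are restrictions of the corresponding maps for $E_f$. So they are smooth into each $E_f$, and hence into $E$.

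Put $\Theta:=\iota\circ\Phi^{-1}$. Differentiating $\Phi(\id+\Theta(tu))=tu$ at $t=0$ gives $L\circ d\Theta(0)=\id_E$, where
\[
L\gamma=\gamma+\gamma'\quad(n=1),\qquad L\gamma=(\gamma_1-\Delta\gamma_1,\ \gamma_2+\dive\gamma)\quad(n=2).
\]
The operator $L$ is continuous on $E$. It is injective, because elements of $E$ are tempered distributions and the symbol of $L$ is invertible everywhere. So $d\Theta(0)$ is an isomorphism with inverse $L$.

Finally, the flow of any $\xi\in C^\infty([0,1],E)$ is a smooth curve in $G$ by Lemma~\ref{lem:flow}(b). By Remark~\ref{rem:flow} it is the right evolution of $\xi$, so $G$ is regular.
\end{proof}

\section{An obstruction in dimension at least four}
In this section, $n\ge4$. If the weights are not bounded below, every identity neighborhood of $G$ contains distant copies of a nontrivial family of compactly supported diffeomorphisms. A chart contracts such families. We show that the contraction has to carry a conserved quantity to infinity, and that there is not enough room to do so.

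\subsection{A local homology class}
For a map $\phi$ into $\R^n$ and $t>0$, put
\[
\phi_{x,t}(v):=\frac{\phi(x+tv)-\phi(x)}t,\qquad\phi_{x,0}:=D\phi(x).
\]
Let $\Top(n)$ be the group of homeomorphisms of $\R^n$ that fix $0$, with the compact-open topology. Let $\Diff_\partial(D^n)$ be the group of diffeomorphisms supported in the closed unit ball $D^n$. For $\phi\in\Diff_\partial(D^n)$, we set $\phi_{x,t}:=\id$ if $x=\infty$ or $t=\infty$. Then $\phi_{x,t}\in\Top(n)$ depends continuously on $\phi$, on $x\in\R^n\cup\{\infty\}$ and on $t\in[0,\infty]$.

Let $\cF$ be the space of paths $[0,\infty]\to\Top(n)$ that start in $\GL_n(\R)$ and end at $\id$. We obtain a map
\[
\sigma:\Diff_\partial(D^n)\to\Omega^n\cF,\qquad\sigma(\phi)(x):=(t\mapsto\phi_{x,t}).
\]
Let $\cE$ be the space of topological embeddings $D^n\to\R^n$ that fix $0$, with the supremum metric, and let $j\in\cE$ be the inclusion. We use two known facts; references are given in Appendix~\ref{app}.
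\begin{itemize}
\item[(T1)] The restriction map $\Top(n)\to\cE$ is a weak homotopy equivalence. There is $\eps\in\,]0,1[$ such that the open $\eps$-ball about $j$ contracts to $j$ inside $\cE$, by a homotopy that fixes $j$.
\item[(T2)] There are $p\ge1$ and $[\alpha]\in\pi_p(\Diff_\partial(D^n))$ such that $\sigma_*[\alpha]\in\pi_{n+p}(\cF)$ has infinite order.
\end{itemize}

Put $m:=n+p$ and $I:=[0,1]^n$. We choose the based family $\alpha(s)$, $s\in S^p$, to be smooth. After conjugating it by a dilation and a translation, we may assume that it is supported in the ball of radius $\eps/32$ about the centre of $I$.

For $Z\subseteq\Z^n$, let $\alpha_Z(s)$ be the diffeomorphism that is the translate of $\alpha(s)$ on each cube $z+I$, $z\in Z$, and the identity elsewhere. It moves points by at most $\eps/16$, so
\begin{equation}\label{eq:close}
|\alpha_Z(s)_{x,t}-\id|\le\eps/2\qquad\text{for }t\ge\tfrac14 .
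\end{equation}

Consider the Banach space of $C^1$-maps $\psi:D^n\to\R^n$ with $\psi(0)=0$, normed by $\|\psi\|:=\sup\|D\psi\|$. Let $\cN$ be the open subset of bi-Lipschitz embeddings with $\sup|\psi-j|<\eps$. It contains the convex set $\cN_0:=\{\psi:\|\psi-j\|<\eps\}$. Define
\[
\zeta:S^p\times I\to\cN,\qquad\zeta(s,x):=\alpha(s)_{x,1/4}|_{D^n}.
\]
This map equals $j$ on $S^p\times\partial I$. So it defines a class $[\zeta]\in H_m(\cN,\cN_0;\Q)$.

\begin{lem}\label{lem:class}
The class $[\zeta]$ is nonzero.
\end{lem}
\begin{proof}
Let $\cF'$ be the space of paths in $\cE$ from $\GL_n(\R)$ to $j$. By (T1), the restriction map $\cF\to\cF'$ is a weak equivalence. Define $\Sigma:\cN\to\cF'$ as follows: $\Sigma(\psi)$ runs through $\psi_{0,t}$ for $0\le t\le1$ and then follows the contraction from (T1).

The map $\zeta$ factors through $S^p\wedge(\R^n\cup\{\infty\})=S^m$. The path $\Sigma\zeta(s,x)$ runs through $\alpha(s)_{x,t}$ for $0\le t\le T:=\frac14$ and then follows the contraction. By \eqref{eq:close}, we can increase $T$ from $\frac14$ to $\infty$. This is a based homotopy from $\Sigma\zeta$ to the image of $\sigma\alpha$ in $\cF'$, up to reparametrization of paths.

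The space $\cF$ is a topological group, so its rational Hurewicz map is injective in positive degrees \cite[Appendix]{MM65}. By (T2), $\zeta$ is nonzero in $H_m(\cN;\Q)$. As $\cN_0$ is contractible, the assertion follows.
\end{proof}

\subsection{A counting estimate}
For a positive integer $r$ and $Z\subseteq\Z^n$, let $Q_r:=[-r,r]^n$, and let $N_r(Z)$ be the number of $z\in Z$ with $z+I\subseteq Q_r$. For nonempty $Z$, put
\[
d(Z):=\liminf_{r\to\infty}\frac{\log N_r(Z)}{\log r}\in[0,n].
\]
Let $\DD$ be the closed unit ball in $\R^{p+1}$.

\begin{lem}\label{lem:count}
Let $Z\neq\emptyset$, and let $(H_s)_{s\in\DD}$ be a smooth family of diffeomorphisms of $\R^n$ with $H_s=\alpha_Z(s/|s|)$ for $|s|\ge\frac12$. Assume that the derivatives of $H-\id$ and $H^{-1}-\id$ in $(s,x)$, of order at most two, are $O(\log\log\log|x|)$ as $|x|\to\infty$. Let $Z'$ be the set of $z\in\Z^n$ such that $\|DH_s(x)-\id\|\ge\eps/2$ for some $s\in\DD$ and $x\in z+I$. Then $Z'\neq\emptyset$ and $d(Z')\ge d(Z)+1$.
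\end{lem}
\begin{proof}
Let $r$ be large. The letter $\Lambda$ denotes numbers, not always the same, that are bounded by $C(\log\log\log r)^C$ with $C$ independent of $r$. Note that $\exp\exp\Lambda=r^{o(1)}$. Let $b_r$ be the number of points of $Z'$ within distance $\log r$ of $\partial Q_r$. We first prove
\begin{equation}\label{eq:flux}
N_r(Z)\le r^{o(1)}\,b_r .
\end{equation}

\emph{Step 1: a map into $\cN$.} Put $T:=1+4\eps^{-1}\sup_{\DD\times Q_{2r}}|H-\id|$, so that $T\le\Lambda$. Let $t(s):=T$ for $|s|\le\frac12$, and let $t(s)$ decrease linearly in $|s|$ to the value $\frac14$ at $|s|=1$. Define
\[
\Psi(s,x):=(H_s)_{x,t(s)}|_{D^n}\qquad(s\in\DD,\ x\in Q_r),
\]
and let $K$ be the image of $\Psi$. By the choice of $T$ and by \eqref{eq:close}, every $\psi\in K$ satisfies $\sup|\psi-j|\le\eps/2$. By the growth assumption, every $\psi\in K$ is $\Lambda$-bi-Lipschitz with $\Lambda$-Lipschitz derivative, and $\Psi$ is $\Lambda$-Lipschitz for the norm $\|\cdot\|$. So there is $\delta$ with $1/\Lambda\le\delta\le\eps/2$ such that the open $\delta$-ball about any point of $K$ lies in $\cN$.

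On $S^p\times(z+I)$, the map $\Psi$ is the translate of $\zeta$ if $z\in Z$, and it equals $j$ otherwise.

\emph{Step 2: a finite chain complex.} Recording the rounded values of $D\psi$ on a fine grid, we find a set $Y\subseteq K$ with at most $\exp\Lambda$ elements and a map $q:K\to Y$ with $\|q(\psi)-\psi\|\le\delta/10$.

Let $C_i$ be the free abelian group on the tuples in $Y^{i+1}$ of diameter at most $\delta/2$, modulo those tuples that lie in $\cN_0$. We use the usual boundary operator, and write $\|\cdot\|_1$ for the $\ell^1$-norm with respect to the remaining tuples. Linear interpolation is a chain map from $C_*$ to the singular chains of $(\cN,\cN_0)$.

Identify $\DD$ with a cube by a bi-Lipschitz map. Give $\DD\times Q_r$ the standard triangulation of a fine cubical grid, with the coordinatewise order on the vertices. We choose it $\Z^n$-periodic, with at most $\Lambda$ simplices over each unit cube, and so that $\Psi$ varies by at most $\delta/10$ on each simplex. Applying $q\circ\Psi$ to the vertices defines a chain map into $C_*$.

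For all $z\in Z$ with $z+I\subseteq Q_r$, the image of $S^p\times(z+I)$ is the same cycle $\bar\zeta\in C_m$. For $z\notin Z$ the image is zero. A straight-line homotopy shows that $\bar\zeta$ represents $[\zeta]$. So by Lemma~\ref{lem:class}, $\bar\zeta$ is not a boundary over $\Q$.

Let $\beta\in C_m$ be the image of $\DD\times\partial Q_r$. If $x$ has distance more than $T+\sqrt n$ from $Z'$, then $\|\Psi(s,x)-j\|\le\eps/2$, so $q\Psi(s,x)\in\cN_0$. Hence only simplices near $Z'$ contribute to $\beta$, and $\|\beta\|_1\le\Lambda b_r$. Taking the boundary of $\DD\times Q_r$ gives
\begin{equation}\label{eq:bd}
N_r(Z)\,\bar\zeta\pm\beta\in\partial C_{m+1}.
\end{equation}

\emph{Step 3: a cocycle of controlled size.} Choose tuples $e_1,\dots,e_l\in C_{m+1}$ whose boundaries form a basis of $\partial C_{m+1}\otimes\Q$. Then $l\le|Y|^{m+1}\le\exp\Lambda$. Choose $l+1$ coordinates of $C_m$ on which $\partial e_1,\dots,\partial e_l,\bar\zeta$ have a nonzero determinant. For $w\in C_m$, let $c(w)$ be this determinant with $\bar\zeta$ replaced by $w$.

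The homomorphism $c:C_m\to\Z$ vanishes on boundaries, and $|c(\bar\zeta)|\ge1$. As $\|\partial e_i\|_1\le m+2$, we have $|c(w)|\le(m+2)^l\|w\|_1$. Applying $c$ to \eqref{eq:bd} gives $N_r(Z)\le(\exp\exp\Lambda)\,b_r$, which is \eqref{eq:flux}.

\emph{Step 4: summation.} Sum \eqref{eq:flux} over the integers $r\in[R/4,R/2]$. Each point of $Z'$ is counted $O(\log R)$ times, and for large $R$ its cube lies in $Q_R$ if it is counted at all. So
\[
N_R(Z')\ge R^{1-o(1)}\,N_{\lceil R/4\rceil}(Z),
\]
which proves the assertion.
\end{proof}

\subsection{Necessity of a constant weight}
\begin{thm}\label{thm:high}
Let $n\ge4$. If $\cW$ is integrable, then $1\in\cW^+$.
\end{thm}
\begin{proof}
For $g\in\cW^+$, call a nonempty set $Z\subseteq\Z^n$ \emph{$g$-adapted} if $g\le1$ on $Z$ and every $f\in\cW$ is bounded on $Z$.

\emph{Claim.} For each $g\in\cW^+$ there is $g'\in\cW^+$ such that for every $g'$-adapted set $Z$, there is a $g$-adapted set $Z'$ with $d(Z')\ge d(Z)+1$.

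Choose $C_g$ with $g(z)\le C_g\,g(x)$ for $x\in z+I$. Since $\iota$ is continuous, $G$ has a chart $\kappa$ on an identity neighborhood $U$, with convex image and $\kappa(\id)=0$, such that
\begin{equation}\label{eq:U}
\|\phi-\id\|_{g,1}\le\eps/(2C_g)\qquad\text{for all }\phi\in U .
\end{equation}

Cover $S^p$ by two compact discs with overlapping interiors. On each of them, choose paths from the base point to $s$ that depend smoothly on $s$. Applying $\alpha$ to these paths gives isotopies from $\id$ to $\alpha(s)$. Let $\xi(s)$ be the time-dependent vector fields that generate them; they are supported in a fixed compact subset of the interior of $I$. Let $\xi(s)_Z$ be the sum of the translates of $\xi(s)$ by the elements of $Z$.

If all weights are bounded on $Z$, then $s\mapsto\xi(s)_Z$ is smooth into $C^\infty([0,1],E)$. By Remark~\ref{rem:flow}, $\alpha_Z(s)=\evol(\xi(s)_Z)$. So $\alpha_Z:S^p\to G$ is smooth. A seminorm of $\xi(s)_Z$ that belongs to a weight $f$ is at most a constant times $\sup_Zf$, and $\evol$ is continuous at $0$. Hence there is $g'\in\cW^+$ with $\alpha_Z(S^p)\subseteq U$ for every $g'$-adapted $Z$.

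For such $Z$, put
\[
H_s:=\kappa^{-1}\bigl(\theta(|s|)\,\kappa(\alpha_Z(s/|s|))\bigr)\qquad(s\in\DD),
\]
where $\theta:[0,1]\to[0,1]$ is smooth, vanishes near $0$ and equals $1$ on $[\frac12,1]$. Then $H$ is a smooth map $\DD\to U$. So $H-\id$ and $H^{-1}-\id$ are smooth maps $\DD\to E$, and all their derivatives are $O(1/f)$ for every $f\in\cW^+$.

By Proposition~\ref{prop:L}, this applies to $f^{\sharp\sharp\sharp}$. Since $1/f$ grows at most polynomially, $1/f^{\sharp\sharp\sharp}=O(\log\log\log|x|)$. So Lemma~\ref{lem:count} provides $Z'$ with $d(Z')\ge d(Z)+1$. By the definition of $Z'$, every weight is bounded on $Z'$, because $\|H_s-\id\|_{f,1}$ is bounded in $s$. In the same way, \eqref{eq:U} gives $g\le1$ on $Z'$. This proves the claim.

Now suppose that $1\notin\cW^+$. Then every $g\in\cW^+$ has infimum $0$, also on $\Z^n$, so there is a $g$-adapted set consisting of one point. Take any $g_0\in\cW^+$ and put $g_{i+1}:=g_i'$. Starting from a $g_{n+1}$-adapted set and applying the claim $n+1$ times, we obtain a subset of $\Z^n$ with $d\ge n+1$. This is impossible.
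\end{proof}

\section{Conclusion and examples}
\begin{thm}\label{thm:main}
Let $\cW$ be a nonempty set of temperate weights on $\R^n$.
\begin{enumerate}
\item For $n\le2$, $\cW$ is integrable if and only if \eqref{L} holds. In this case $\Phi$ is a diffeomorphism of the Lie group of Theorem~\ref{thm:low} onto $E$.
\item For $n\ge4$, $\cW$ is integrable if and only if $1\in\cW^+$.
\end{enumerate}
\end{thm}
\begin{proof}
Part (a) combines Proposition~\ref{prop:L} and Theorem~\ref{thm:low}. Part (b) combines Theorems~\ref{thm:banach} and~\ref{thm:high}.
\end{proof}

\begin{cor}
In every dimension, a finite nonempty set of temperate weights is integrable if and only if its sum $g$ is bounded away from zero.
\end{cor}
\begin{proof}
Sufficiency follows from Theorem~\ref{thm:banach}. Conversely, \eqref{L} gives $g^\sharp\le Cg$, that is, $g\log(1+1/g)\ge1/C$. Since $t\log(1+1/t)\to0$ as $t\to0$, we get $\inf g>0$.
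\end{proof}

\begin{exa}\label{exa:log}
Put $L_0(x):=1+|x|$ and $L_{i+1}:=\log(e+L_i)$, and let $\cW:=\{1/L_i:i\ge0\}$. These weights are temperate and tend to $0$ at infinity. Moreover, $(1/L_i)^\sharp\le C/L_{i+1}$, so \eqref{L} holds. Given any sequence of compactly supported vector fields, the sum of sufficiently distant translates of them lies in $E$. Hence $G$ contains diffeomorphisms with unbounded displacement and unbounded derivative.

For $n\le2$, the group $G$ is a regular Fr\'echet--Lie group with Lie algebra $E$. By Proposition~\ref{prop:induced}, its topology is strictly finer than the one induced by $\iota$. For $n\ge4$, the set $G$ is still a group and contains the flows of all smooth curves in $E$, by Lemmas~\ref{lem:group} and~\ref{lem:flow}. Nevertheless, $\cW$ is not integrable.
\end{exa}

\begin{rem}
Let $n\le2$, and let $\cW$ be countable with $1\in\cW$. Then the smooth curves in Walter's Lie group are also the admissible families, so his structure coincides with ours. For example, $\Phi$ is a diffeomorphism from the group of rapidly decreasing diffeomorphisms of the plane onto the Schwartz space of maps $\R^2\to\R^2$.
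\end{rem}

\begin{rem}
Neither method applies to $n=3$. Step 2 of Lemma~\ref{lem:apriori} is two-dimensional, and (T2) fails because $\Diff_\partial(D^3)$ is contractible \cite{Hat83}. It remains open whether the set in Example~\ref{exa:log} is integrable for $n=3$.
\end{rem}

\appendix
\section{Some facts concerning embeddings and diffeomorphisms of discs}\label{app}
\paragraph{On (T1).}
By Kister's theorem \cite{Kis64}, the inclusion of $\Top(n)$ into the space of origin-preserving self-embeddings of $\R^n$ is a weak equivalence. Restriction from that space to $\cE$ is a homotopy equivalence, by radial shrinking.

By \cite[Theorem 5.1]{EK71}, embeddings sufficiently close to $j$ can be deformed continuously into embeddings that are the identity on $\frac12D^n$, and the deformation fixes $j$. We subtract the value at $0$ during this deformation. Then we continue with $\psi_{0,t}$, letting $t$ decrease from $1$ to $\frac12$. This is the required contraction.

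\paragraph{On (T2).}
The space $\cF$ is the homotopy fibre of $\GL_n(\R)\to\Top(n)$, so $\cF\simeq\Omega(\Top(n)/\mathrm O(n))$. The map $\sigma$ is the Morlet map of smoothing theory. Indeed, $\phi_{x,t}$ for $0\le t\le1$ is the usual homotopy from the derivative of $\phi$ to its topological derivative $x\mapsto\phi_{x,1}$. The Morlet map continues this path by a based null-homotopy of the topological derivative, regarded as a map on the group of homeomorphisms supported in $D^n$. That group is contractible by the Alexander trick, so the choice of null-homotopy is immaterial. We use $\phi_{x,t}$ for $1\le t\le\infty$.

For $n\ge5$, the Morlet map is a weak equivalence; see \cite{BL74} and \cite[Essay V]{KS77}. Watanabe proved that $\pi_p(\Diff_\partial(D^n))\otimes\Q\neq0$ for some $p\ge1$. For odd $n\ge5$ this is in \cite{Wat09}. For even $n\ge4$ it is \cite[Theorem 1.1]{Wat21}, which allows $p=2n-7$. See also the survey \cite{RW22}. This gives (T2) for $n\ge5$.

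For $n=4$, we use the main theorem of Lin and Xie \cite{LX23}. It shows that Watanabe's configuration space integral, which is nonzero in this degree, factors through the map
\[
\pi_2\bigl(B\Diff^{\mathrm{fr}}_\partial(D^4)\bigr)\otimes\Q\longrightarrow\pi_6(\Top(4))\otimes\Q
\]
induced by the framed version of the Morlet map. The groups $\pi_5(\mathrm O(4))$ and $\pi_6(\mathrm O(4))$ are finite. So this map is identified with
\[
\sigma_*:\pi_1(\Diff_\partial(D^4))\otimes\Q\to\pi_5(\cF)\otimes\Q,
\]
and (T2) holds with $p=1$.

\end{document}
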